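# Exel's Effros–Hahn conjecture: counterexamples and sharp positive results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel conjectured that every primitive ideal of the Steinberg algebra of an ample groupoid is induced from a simple module of an isotropy group. We disprove this over every nonzero commutative ring, using a minimal action of $\mathbb Z\wr\mathbb Z$ on the Cantor set. For second countable groupoids over a field, we then determine all the obstructions among virtually solvable isotropy groups in characteristic zero, and among abelian isotropy groups in every characteristic. We also prove the conjecture over every field for the groupoid of any partial local homeomorphism, which includes the ultragraph case.

## 1. Introduction

Let $G$ be an ample groupoid. Its unit space $X$ is Hausdorff, but $G$ need not be. Write $KG$ for its Steinberg algebra over a commutative unital ring $K$. For $x\in X$, let $G_x$ be the isotropy group and $Gx$ the set of arrows with source $x$. For a $KG_x$-module $W$, put
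$$\operatorname{Ind}_xW=K[Gx]\otimes_{KG_x}W .$$
This $KG$-module is simple whenever $W$ is simple [S1, Proposition 7.19].

We say that **$G$ satisfies EH over $K$** if every primitive ideal of $KG$ equals $\operatorname{Ann}\operatorname{Ind}_xW$ for some $x$ and some simple $W$. Exel conjectured in 2014 that this always holds (see [S2]). The C\*-algebraic analogue is true for second countable amenable Hausdorff groupoids [IW].

### Previous results

- Demeneghi [De], extending Dokuchaev–Exel [DE], showed that over a field every ideal is an intersection of annihilators of induced modules.
- Steinberg [S2] showed that every primitive ideal is the annihilator of one induced module, not necessarily simple. He proved EH when every nonzero module over each $KG_x$ has a maximal submodule. Over a field, this covers finite isotropy, and locally finite abelian isotropy with invertible element orders. De Castro, Gonçalves and Steinberg [CGS] extended these theorems to sheaves of coefficients.
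- Duyen, Gonçalves and Nam [DGN, Theorem 6.7] obtained EH over fields for ultragraph groupoids.
- Nguyen [Ng] determined the ideals induced from simple modules for row-finite, strongly aperiodic higher-rank graphs with finitely many vertices and no sources. That paper also finds the full primitive spectrum of split pullbacks of these graphs over uncountable fields.

To our knowledge, the general conjecture has remained open.

### New results

Write $H^{(\infty)}$ for the direct sum of countably infinitely many copies of a group $H$.

**Theorem A (the conjecture is false).**

1. There is a minimal action of $\mathbb Z\wr\mathbb Z$ on the Cantor set, with all stabilizers isomorphic to $\mathbb Z^{(\infty)}$, whose groupoid fails EH over every nonzero commutative ring. Some primitive ideal is not even an intersection of annihilators of modules induced from simple modules.
2. Over fields of characteristic $p>0$, the same holds for $(\mathbb Z/p)\wr\mathbb Z$, with stabilizers $(\mathbb Z/p)^{(\infty)}$.
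3. Over every field $K$, EH fails for a minimal action of an abelian group on a compact totally disconnected space, with all stabilizers isomorphic to $\mathbb Z$. If $K$ is countable, the groupoid is second countable.

These groupoids are all Hausdorff and amenable. In a large range, they exhibit the only obstructions.

**Theorem B (classification).** Let $K$ be a field. Let $\mathfrak X$ be a class of countable virtually solvable groups, closed under isomorphisms, subgroups and quotients. If $\operatorname{char}K>0$, assume that the groups in $\mathfrak X$ are abelian. Then EH holds over $K$ for all second countable ample groupoids with isotropy groups in $\mathfrak X$ if and only if the following conditions hold:

- $\mathbb Z^{(\infty)}\notin\mathfrak X$;
- $(\mathbb Z/p)^{(\infty)}\notin\mathfrak X$, if $\operatorname{char}K=p>0$;
- $\mathbb Z\notin\mathfrak X$, if $K$ is countable.

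Over $\mathbb C$, the dividing line is therefore finite Hirsch length. The Hirsch length is the sum of the torsion-free ranks of the derived factors of a solvable subgroup of finite index.

Call an ideal $P$ *countably separated* if there are ideals $J_1,J_2,\ldots\supsetneq P$ such that every ideal strictly containing $P$ contains some $J_n$.

**Theorem C.** Let $K$ be a field and $G$ a second countable ample groupoid. Suppose that each isotropy group $H$ satisfies one of the following:

1. $K$ is uncountable of characteristic zero, and $H$ is virtually solvable of finite Hirsch length;
2. $K$ is uncountable, and $H$ is polycyclic-by-finite;
3. $H$ is locally finite, with element orders invertible in $K$.

Then $G$ satisfies EH over $K$. Moreover, the primitive ideals of $KG$ are exactly the countably separated prime ideals.

Case 2 includes all countable finitely aligned higher-rank graphs, since their isotropy groups embed in $\mathbb Z^k$. By Theorem A(3), neither cardinality hypothesis can be dropped from cases 1 and 2. For a single local homeomorphism, however, neither is needed.

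**Theorem D.** Let $X$ be a locally compact, totally disconnected Hausdorff space, and let $\sigma$ be a local homeomorphism from an open subset of $X$ to $X$. Then the Deaconu–Renault groupoid
$$\{(y,m-n,z): m,n\ge 0,\ \sigma^my=\sigma^nz\}$$
satisfies EH over every field.

Ultragraph groupoids have this form, so Theorem D contains [DGN, Theorem 6.7].

We do not obtain a classification for nonabelian solvable isotropy in positive characteristic. Throughout, modules are unitary left modules, and ideals are two-sided unless stated otherwise.

## 2. Proof of Theorem A

Let a group $\Gamma$ act on a compact totally disconnected space $X$. The Steinberg algebra is $A=C(X,K)\rtimes\Gamma$, where $C(X,-)$ denotes locally constant functions. As a $\Gamma$-module, $\operatorname{Ind}_xW=K\Gamma\otimes_{K\Gamma_x}W$.

For any $K\Gamma$-module $V$, the space $C(X,V)$ is an $A$-module. Functions act pointwise, and $(g\xi)(y)=g\cdot\xi(g^{-1}y)$.

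**(1)** Write $\Gamma=\mathbb Z\wr\mathbb Z=\langle a,t\rangle$, where the elements $a_i=t^iat^{-i}$ form a basis of the base group $H$. Let $X=\mathbb Z_2$ be the 2-adic integers. Let $t$ act by adding $1$, and let $H$ act trivially. The action is minimal, and every stabilizer is $H$.

Let $W$ be a simple $KH$-module. Since $KH$ is commutative, each $a_i-1$ acts on $W$ either as zero or invertibly. We have $\operatorname{Ind}_xW=\bigoplus_i t^i\otimes W$, and $a$ acts on the $i$th summand as $a_{-i}$. Hence
$$(a-1)^2\in\operatorname{Ann}\operatorname{Ind}_xW\quad\Longrightarrow\quad a-1\in\operatorname{Ann}\operatorname{Ind}_xW. \tag{2.1}$$

Let $V$ be the free $K$-module on symbols $v_S$, for $S\subseteq\mathbb Z$. Define
$$tv_S=v_{S+1},\qquad n_iv_S=\begin{cases}v_{S\cup\{i\}}&i\notin S,\\0&i\in S.\end{cases}$$
The operators $n_i$ commute, $n_i^2=0$, and $tn_it^{-1}=n_{i+1}$. So $a_i\mapsto1+n_i$ makes $V$ a $K\Gamma$-module.

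The element $(a-1)^2$ annihilates $C(X,V)$. On the other hand, the constant function $m$ with value $v_{\{0,1,2,\ldots\}}$ satisfies
$$(a-1)t\,m=m .$$
The nonzero cyclic module $Am$ has a simple quotient, in which the image of $m$ is nonzero. The annihilator $P$ of this quotient contains $(a-1)^2$ but not $a-1$. By (2.1), $P$ is not an intersection of ideals $\operatorname{Ann}\operatorname{Ind}_xW$ with $W$ simple.

**(2)** In characteristic $p$ we have $(1+n_i)^p=1$, so the same proof applies to $(\mathbb Z/p)\wr\mathbb Z$.

**(3)** Let $\Sigma=K(z)^\times$. The group $\Lambda=\bigoplus_\Sigma\mathbb Z$ acts freely and minimally by translation on $X=\prod_\Sigma\mathbb Z_2$. Put $\Gamma=\Lambda\times\langle c\rangle$, where $c$ has infinite order and acts trivially on $X$. All stabilizers equal $\langle c\rangle$. If $K$ is countable, the groupoid is second countable.

Simple $K[c^{\pm1}]$-modules are finite-dimensional, and $c$ is central. So each module induced from a simple module is killed by a nonzero polynomial in $c$.

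Let $\Gamma$ act on $K(z)$ as follows: the generator indexed by $s\in\Sigma$ multiplies by $s$, and $c$ multiplies by $z$. The $A$-module $C(X,K(z))$ is generated by the constant function $1$, so it has a simple quotient $M$. Every nonzero polynomial in $c$ acts surjectively on $C(X,K(z))$, hence on $M$. Thus $\operatorname{Ann}M$ contains no such polynomial, and EH fails. ∎

The mechanism in (1) is related to the skew polynomial example of Pearson and Stephenson [PS]. The one in (3) is related to P. Hall's irreducible actions on rational vector spaces [Ha].

## 3. Reduction to a property of group algebras

From now on $K$ is a field and $A=KG$. For $x\in X$, define
$$\rho_x:A\to KG_x,\qquad \rho_x(f)=\sum_{g\in G_x}f(g)g .$$
For an ideal $I$ of $A$, put $I_x=\rho_x(I)$.

If compact open bisections $U,U'$ contain arrows $\alpha,\beta\in Gx$ respectively, then
$$\rho_x(1_{U'^{-1}}f1_U)=\sum_{g\in G_x}f(\beta g\alpha^{-1})g. \tag{3.1}$$
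Taking $\alpha,\beta\in G_x$ shows that $I_x$ is an ideal. As $\alpha,\beta$ range over representatives of $Gx/G_x$, the elements (3.1) are the matrix entries of $f$ on the free right $KG_x$-module $K[Gx]$. Therefore
$$I\cdot\operatorname{Ind}_xW=0\iff I_xW=0. \tag{3.2}$$

We use Steinberg's disintegration theorem [S3], recalled in [S2, §2]. An $A$-module $M$ has stalks $M_x$, consisting of the germs $m_x$ of its elements. An arrow $\gamma$ gives an isomorphism $M_{s(\gamma)}\to M_{r(\gamma)}$, so each $M_x$ is a $KG_x$-module. If $M\ne0$, some stalk is nonzero. Finally,
$$(fm)_x=\sum_{r(\gamma)=x}f(\gamma)\,\gamma m_{s(\gamma)}, \tag{3.3}$$
where only finitely many of the coefficients $f(\gamma)$ are nonzero.

The next lemma isolates a computation from [S2].

**Lemma 3.1.** Let $I$ be an ideal of $A$. If $IM=0$, then $I_xM_x=0$. If $IM=M$, then $I_xM_x=M_x$.

*Proof.* By (3.3), $\rho_x(f)m_x=(f1_Um)_x$ for a sufficiently small compact open neighbourhood $U\subseteq X$ of $x$. This gives the first assertion.

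For the second, group the terms of (3.3) by their source $y$, and choose arrows $\alpha_y:x\to y$. Then
$$(fm)_x=\sum_y\Big(\sum_{g\in G_x}f(g\alpha_y^{-1})g\Big)\alpha_y^{-1}m_y .$$
For $f\in I$, this lies in $I_xM_x$ by (3.1). ∎

The following lemma is of a known type; compare [AB, Pe].

**Lemma 3.2.** In a primitive $K$-algebra $R$ of countable dimension with local units, the zero ideal is countably separated.

*Proof.* If $K$ is countable, use the nonzero principal ideals. Assume that $K$ is uncountable.

Let $C$ be the extended centroid of the prime ring $R$. We use three standard facts [BMM, §2.3, especially Theorem 2.3.3]:

- $C$ is a field.
- For each $c\in C$ there is a nonzero ideal $J$ with $cJ\subseteq R$.
- If $a_1,\dots,a_k\in R$ are $C$-independent, there are maps $\theta_i$ of the form $a\mapsto\sum_l x_lay_l$, with $x_l,y_l\in R$, such that $\theta_i(a_i)\ne0$ and $\theta_i(a_j)=0$ for $j\ne i$.

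Let $M$ be a faithful simple module, and fix $0\ne m\in M$. For $c,J$ as above we have $M=Jm$. Set $c(am)=(ca)m$ for $a\in J$. This is well defined, since $am=0$ implies $J(ca)m=(cJ)am=0$, and hence $(ca)m=0$. It makes $M$ a $C$-vector space, so $C$ has countable dimension over $K$. Since $K(z)$ has uncountable dimension, $C$ is algebraic over $K$.

Let $Y\ne0$ be a finite-dimensional subspace of $R$, and choose a $C$-basis $a_1,\dots,a_k\in Y$ of $CY$. Then $Y\subseteq\sum C_0a_i$ for some finite extension $C_0\subseteq C$ of $K$. Choose a nonzero ideal $J$ with $C_0J\subseteq R$, and put $b_i=\theta_i(a_i)$.

Suppose that an ideal contains $a=\sum\lambda_ja_j\in Y$, with $\lambda_i\ne0$. It then contains $(\lambda_i^{-1}J)\theta_i(a)R=Jb_iR$, which is nonzero by primeness. So every ideal meeting $Y$ nontrivially contains one of finitely many nonzero ideals. Since $R$ is a countable union of such subspaces, the lemma follows. ∎

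Next we use Bass's direct limit construction [Ba].

**Lemma 3.3.** Let $R\neq0$ be a ring with local units. Let $I_1,I_2,\ldots$ be ideals with zero left annihilator, meaning that $aI_n=0$ implies $a=0$. Then there is a module $V\ne0$ with $I_nV=V$ for all $n$.

*Proof.* Let the sequence $n(1),n(2),\ldots$ take each positive integer value infinitely often. Choose $a_0\ne0$, and then $a_j\in I_{n(j)}$ with $a_0a_1\cdots a_j\ne0$. Put
$$V=\varinjlim\big(R\xrightarrow{\ \cdot a_1\ }R\xrightarrow{\ \cdot a_2\ }\cdots\big).$$
The element $a_0$ of the first copy of $R$ has nonzero class. Given $n$, each element of $V$ is represented at a later stage by an element of $I_n=I_nR$. Hence $I_nV=V$. ∎

**Definition.** A unital ring $S$ has **property $(*)$** if, whenever $V\ne0$ is a module and $I_1,I_2,\ldots$ are ideals with $I_nV=V$, there is a proper left ideal $L\supseteq\operatorname{Ann}V$ with $L+I_n=S$ for all $n$.

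Any simple quotient of $S/L$ is then killed by $\operatorname{Ann}V$ and by no $I_n$. Property $(*)$ passes to quotient rings.

**Proposition 3.4.** Suppose that $G$ is second countable and that every $KG_x$ has $(*)$. For a proper ideal $P$ of $A$, the following are equivalent:

- (a) $P$ is primitive;
- (b) $P$ is prime and countably separated;
- (c) $P=\operatorname{Ann}\operatorname{Ind}_xW$ for some $x$ and some simple $W$.

*Proof.* Induction preserves simplicity, so (c) implies (a). There are only countably many compact open bisections, so Lemma 3.2 applies to $A/P$, and (a) implies (b).

Assume (b), with separating ideals $J_n$. Nonzero ideals of a prime ring have zero left annihilator. Lemma 3.3, applied to $A/P$, gives $M\ne0$ with $PM=0$ and $J_nM=M$ for all $n$.

Choose $x$ with $M_x\ne0$. By Lemma 3.1, $P_xM_x=0$ and $(J_n)_xM_x=M_x$. Property $(*)$ gives a simple $KG_x$-module $W$ killed by $P_x$ and by no $(J_n)_x$. By (3.2), $\operatorname{Ann}\operatorname{Ind}_xW$ contains $P$ and contains no $J_n$. It therefore equals $P$. ∎

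## 4. Group algebras with property $(*)$

### 4.1. Regular rings

The first case uses nested idempotents, as in Fisher–Snider [FS].

**Lemma 4.1.** Every unital von Neumann regular ring $S$ has $(*)$.

*Proof.* Replace $S$ by $S/\operatorname{Ann}V$. Each $I_n$ now has zero left annihilator, because $aI_n=0$ implies $aV=aI_nV=0$.

Put $e_0=1$. Given a nonzero idempotent $e_{n-1}$, the right ideal $e_{n-1}I_n$ is nonzero. Since $S$ is semiprime, $e_{n-1}I_ne_{n-1}\ne0$. This ideal of the regular ring $e_{n-1}Se_{n-1}$ contains a nonzero idempotent $e_n$.

The increasing union $L=\bigcup_nS(1-e_n)$ is a proper left ideal, and $L+I_n=S$ for all $n$. ∎

### 4.2. Solvable groups

A *twisted group algebra* of $H$ over a field $F$ is an $H$-graded $F$-algebra $S=\bigoplus_{h\in H}Fu_h$ in which every $u_h$ is a unit. For $N\le H$, write $S_N=\bigoplus_{h\in N}Fu_h$.

Fix a characteristic. Call an abelian group $E$ *small* if it has a finitely generated subgroup $E'$ such that $E/E'$ is torsion, with element orders invertible in that characteristic. Call $H$ *admissible of length at most $d$* if it has normal subgroups
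$$1=H_0\le H_1\le\dots\le H_d\le H$$
with $H/H_d$ finite and each $H_i/H_{i-1}$ small abelian. Both conditions pass to subgroups.

Polycyclic-by-finite groups are admissible in every characteristic. In characteristic zero, so are all virtually solvable groups of finite Hirsch length.

**Theorem 4.2.** Every twisted group algebra of a countable admissible group over an uncountable field has $(*)$.

Farkas [Fa] and Lorenz [Lo] proved related results for polycyclic-by-finite groups over uncountable fields. The algebras here need not be Noetherian. Our induction uses intersection arguments in the tradition of Zalesskii (see [Pa]), together with three lemmas.

**Lemma 4.3.** Let $Z$ be a commutative twisted group algebra of a small abelian group $E$ over a field $F$. For every $Z$-module $V\ne0$, there is a prime ideal $\mathfrak p$ such that $V/\mathfrak pV\neq0$ and every element of $Z\setminus\mathfrak p$ acts surjectively on $V/\mathfrak pV$.

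*Proof.* Choose $E'$ as in the definition, and let $Z_0=Z_{E'}$. This is a finitely generated $F$-algebra. The ring $Z$ is a directed union of algebras obtained from $Z_0$ by finitely many extensions $R\subseteq R[y]/(y^m-u)$, with $m$ and $u$ invertible. So $Z$ is a directed union of finite étale $Z_0$-algebras.

Since $Z_0$ is Noetherian, we can choose an ideal $\mathfrak p_0$ of $Z_0$ maximal subject to $V_0=V/\mathfrak p_0V\ne0$. Every element of $Z_0\setminus\mathfrak p_0$ acts surjectively on $V_0$. In particular, $D=Z_0/\mathfrak p_0$ is a domain. Its normalization $\widetilde D$ is finite over $D$, so $c\widetilde D\subseteq D$ for some $0\ne c\in D$.

Put $V'=\widetilde D\otimes_DV_0$. The natural map $V_0\to V'$ is onto, because $cV_0=V_0$ and $d\otimes cv=1\otimes(cd)v$. Also $V'\ne0$, because $d\otimes v\mapsto(cd)v$ maps $V'$ onto $V_0$.

Now $V'$ is a module over $Z'=\widetilde D\otimes_{Z_0}Z$. Choose a maximal ideal $\mathfrak m$ of $Z'$ with $V'_{\mathfrak m}\ne0$. Étale algebras over a normal domain are normal. So $Z'_{\mathfrak m}$ is a direct limit of local domains, and hence is a domain.

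Let $\mathfrak p$ be the kernel of $Z\to Z'_{\mathfrak m}$. It is a prime ideal containing $\mathfrak p_0$. The map $V\to V'_{\mathfrak m}$ is nonzero and kills $\mathfrak pV$, so $\mathfrak pV\ne V$. By maximality, $\mathfrak p\cap Z_0=\mathfrak p_0$.

The domain $Z/\mathfrak p$ is integral over $D$. Each of its nonzero elements therefore divides a nonzero element of $D$, and so acts surjectively on $V/\mathfrak pV$. ∎

**Lemma 4.4.** Let $F$ be an uncountable field. Let $C$ be a commutative domain over $F$, with fraction field $F'$, and let $R$ be a unital $C$-algebra. Suppose that $C$ and $R$ have countable dimension over $F$, and that $R'=F'\otimes_CR$ has $(*)$. Then the conclusion of $(*)$ holds for every nonzero $R$-module $V$ satisfying $cV=V$ for all $0\ne c\in C$.

*Proof.* Let $I_nV=V$ for all $n$, and replace $R$ by $R/\operatorname{Ann}V$. Then $R$ is $C$-torsion-free, so $R\subseteq R'$. Each $I_n$ has zero left annihilator in $R$, so each $F'I_n$ has zero left annihilator in $R'$.

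By Lemma 3.3 and $(*)$, some proper left ideal $L'$ of $R'$ is comaximal with every $F'I_n$. Choose $0\ne c_n\in C$ and $b_n\in I_n$ with $c_n-b_n\in L'$. Choose an $F'$-linear map $\phi:R'\to F'$ with $\phi(L')=0$ and $\phi(1)=1$.

Let $C_1\subseteq F'$ be the $F$-algebra generated by $C$, $\phi(R)$ and all the $c_n^{-1}$. It has countable dimension. Take a maximal ideal $\mathfrak m_1$ of $C_1$. Since $F$ is uncountable, $C_1/\mathfrak m_1$ is algebraic over $F$. Hence $\mathfrak m=\mathfrak m_1\cap C$ is maximal in $C$. It contains no $c_n$.

Put $L=(L'\cap R)+\mathfrak mR$. Then $\phi(L)\subseteq\mathfrak m_1$, so $L$ is proper. The left ideal $L+I_n$ contains $\mathfrak m$ and $c_n$, so it contains $1$. ∎

**Lemma 4.5.** Let $S=\bigoplus_{g\in\Lambda}Du_g$ be a crossed product, where $D$ is a simple unital ring with centre $F$. The centralizer $T$ of $D$ in $S$ is a twisted group algebra over $F$ of a subgroup of $\Lambda$. If $T$ has $(*)$, then so does $S$.

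*Proof.* Let $\Lambda_0$ be the subgroup of those $g$ for which conjugation by $u_g$ is inner on $D$. For $g\in\Lambda_0$, multiply $u_g$ by a unit of $D$ so that it centralizes $D$.

The subring $T$ is graded. If $0\ne du_g\in T$, then $Dd=dD$, so $d$ is a unit and $g\in\Lambda_0$. Thus $T=\bigoplus_{g\in\Lambda_0}Fu_g$. Since $\bigoplus_{g\in\Lambda_0}Du_g=D\otimes_FT$, the ring $S$ is a free right $T$-module.

Each $Du_g$ is a simple $D$-bimodule. So an ideal $I$ of $S$ is a sum of sub-bimodules, each isomorphic to some $Du_g$. If $y$ corresponds to $u_g$ under such an isomorphism, then $yu_g^{-1}$ and $u_g^{-1}y$ lie in $I\cap T$. Consequently
$$I=(I\cap T)S=S(I\cap T).$$

Suppose that $I_nV=V\ne0$ for all $n$. Then $(I_n\cap T)V=V$. By $(*)$, some proper left ideal $L$ of $T$ contains $T\cap\operatorname{Ann}_SV$ and is comaximal with each $I_n\cap T$. The left ideal $SL$ is proper by freeness. It contains $\operatorname{Ann}_SV$ and is comaximal with each $I_n$. ∎

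*Proof of Theorem 4.2.* We induct on the length $d$, simultaneously for all uncountable fields of the given characteristic. Let $S=\bigoplus_{h\in H}Fu_h$. Suppose that $I_nV=V\ne0$ for all $n$, and put $\mathfrak a=\operatorname{Ann}V$.

If $d=0$, then $S$ is finite-dimensional. So $V$ has a simple quotient $S/L$, and this $L$ works. Assume that $d\ge1$, and put $E=H_1$.

*Step 1: an inertia subgroup.* Let $E_0$ consist of those $e\in E$ for which $u_e$ is central in $S_E$. This is a normal subgroup of $H$. The algebra $Z=S_{E_0}$ is commutative, and $H$ acts on it by $\tau_h(z)=u_hzu_h^{-1}$.

Apply Lemma 4.3 to the $Z$-module $V$ to obtain $\mathfrak p$. Put
$$C=Z/\mathfrak p,\qquad F'=\operatorname{Frac}C,\qquad\overline V=V/\mathfrak pV,$$
$$N=\{h\in H:\tau_h(z)-z\in\mathfrak p\text{ for all }z\in Z\}.$$
Then $N$ is the stabilizer of the quotient map $Z\to C$, so it is a subgroup. It contains $E$ and preserves $\mathfrak p$. Hence $R=S_N/\mathfrak pS_N$ is an algebra in which $C$ is central, and $\overline V$ is an $R$-module.

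*Step 2: $R'=F'\otimes_CR$ has $(*)$.* The ring $R'$ is a twisted group algebra of $N/E_0$ over $F'$. Let $D$ be its subalgebra corresponding to $E/E_0$.

For $e,f\in E$, write $u_fu_eu_f^{-1}=\chi_e(f)u_e$, with $\chi_e(f)\in F^\times$. The homomorphism $e\mapsto\chi_e$ has kernel $E_0$. So the lines $F'u_e$, for $e\in E/E_0$, afford distinct characters of $E$ under conjugation. Every ideal of $D$ is therefore a sum of these lines. It follows that $D$ is simple, and also that its centre is $F'$.

Now $R'$ is a crossed product of $D$ by $N/E$. Every subgroup of $N/E$ is admissible of length at most $d-1$. Lemma 4.5 and the induction hypothesis over $F'$ show that $R'$ has $(*)$.

*Step 3: restricting ideals.* Let $\pi:S\to S_N$ delete the homogeneous components outside $N$. Decomposing along cosets shows that every ideal $I$ of $S$ satisfies
$$I\subseteq\pi(I)S,\qquad I\subseteq S\pi(I). \tag{4.1}$$
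We claim that for each $a\in I$ there is $z\in Z\setminus\mathfrak p$ with
$$z\pi(a)\in(I\cap S_N)+\mathfrak pS_N. \tag{4.2}$$

Write $a=\sum z_hu_h$, where $z_h\in Z$ and $h$ runs over representatives of $H/E_0$. We induct on the number of nonzero terms with $h\notin N$. If there are none, take $z=1$. Otherwise choose such an index $g$, and choose $y\in Z$ with $y-\tau_g(y)\notin\mathfrak p$. The element
$$a'=ay-\tau_g(y)a=\sum_h\big(\tau_h(y)-\tau_g(y)\big)z_hu_h$$
lies in $I$ and has fewer terms outside $N$. Moreover, $\pi(a')\equiv(y-\tau_g(y))\pi(a)$ modulo $\mathfrak pS_N$. Since $\mathfrak p$ is prime, the claim for $a'$ gives the claim for $a$.

Since $z\overline V=\overline V$ for $z\notin\mathfrak p$, relation (4.2) yields
$$\pi(I)\overline V=(I\cap S_N)\overline V. \tag{4.3}$$

*Step 4: conclusion.* Taking $I=\mathfrak a$ in (4.3) gives $\pi(\mathfrak a)\overline V=0$. By (4.1), $\pi(I_n)V=V$. So (4.3) also gives $(I_n\cap S_N)\overline V=\overline V$.

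Apply Lemma 4.4 to $R$ and $\overline V$, and take the preimage in $S_N$. We obtain a proper left ideal $L$ of $S_N$ that contains $\pi(\mathfrak a)$ and is comaximal with each $I_n\cap S_N$.

The left ideal $SL$ is proper, since $\pi(SL)=L$. It contains $\mathfrak a$ by (4.1), and it is comaximal with each $I_n$. ∎

**Proof of Theorem C.** The isotropy groups are countable because $G$ is second countable. In cases 1 and 2, their group algebras have $(*)$ by Theorem 4.2. In case 3, the group algebra is a directed union of semisimple algebras. It is therefore von Neumann regular, and Lemma 4.1 applies. Now use Proposition 3.4. ∎

## 5. Positive characteristic and the classification

In characteristic $p$, we must also handle abelian groups that are not small, such as $\mathbb Z[1/p]$ and the Prüfer $p$-group. We use the Briançon–Skoda theorem in the form due to Lipman and Sathaye [LS]: for any ideal $I$ of a regular commutative Noetherian ring of dimension $r\ge1$, the integral closure of $I^r$ is contained in $I$.

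**Lemma 5.1.** Let $\operatorname{char}K=p>0$. Let $H$ be an abelian group of finite torsion-free rank with finitely many elements of order $p$. In any quotient of $KH$, the elements of square zero generate a nilpotent ideal.

*Proof.* There is $r\geq1$ such that every finitely generated subgroup of $H$ is a quotient of $\mathbb Z^r\times\Phi$, for some finite abelian group $\Phi$ of order prime to $p$. The ring $K[\mathbb Z^r\times\Phi]$ is regular of dimension $r$.

Any $2r$ square-zero elements of a quotient of $KH$ lie in a subring of the form $K[\mathbb Z^r\times\Phi]/I$. The product $c$ of their lifts satisfies $c^2\in(I^r)^2$. Hence $c$ is integral over $I^r$, and so $c\in I$. Thus every product of $2r$ square-zero elements vanishes. ∎

**Proposition 5.2.** Let $\operatorname{char}K=p>0$, and let $G$ be second countable, with all isotropy groups as in Lemma 5.1. If $K$ is uncountable, or if all isotropy groups are torsion, then $G$ satisfies EH over $K$.

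*Proof.* Let $M$ be a simple module, and put $P=\operatorname{Ann}M$ and $\overline A=A/P$. Let $B\subseteq\overline A$ be the commutant of all the $1_U$ with $U\subseteq X$ compact open. For a compact open bisection $U$, put $u=1_U$ and $u^*=1_{U^{-1}}$. For $b\in B$ we then have
$$ubu^*\in B,\qquad (ubu^*)u=ub. \tag{5.1}$$

*Step 1: $B$ is commutative.* Fix $f,f'\in A$ and $y\in X$. For all sufficiently small compact open neighbourhoods $U\subseteq X$ of $y$,
$$\rho_y(f1_Uf')=\rho_y(f)\rho_y(f'),\qquad\text{and}\qquad\rho_y(f)=0\Rightarrow1_Uf1_U=0 .$$
The first statement follows from the convolution formula. For the second, write $f=\sum c_i1_{U_i}$ with compact open bisections $U_i$, and take $U$ small. If $U_i$ misses $G_y$, then $UU_iU=\emptyset$. If $U_i$ and $U_j$ contain the same $g\in G_y$, then $U_iU=U_jU$. The coefficients of the bisections containing $g$ sum to $f(g)=0$.

Let $\bar\rho_y:\overline A\to KG_y/P_y$ be the induced map. For $b\in B$ and $f\in\overline A$, these facts give
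$$\bar\rho_y(bf)=\bar\rho_y(b)\bar\rho_y(f).$$
They also show that $\bar\rho_y(b)=0$ exactly when $b1_U=0$ for some compact open neighbourhood $U$ of $y$. Hence
$$Y(b)=\{y:\bar\rho_y(b)\ne0\}$$
is compact, and it is nonempty when $b\ne0$. In particular, $B$ embeds in the commutative ring $\prod_yKG_y/P_y$.

*Step 2: $B$ is reduced.* Suppose that $0\ne b\in B$ and $b^2=0$. Let $J\supsetneq P$ be the preimage of $\overline Ab\overline A$, and choose $x$ with $M_x\ne0$. By (5.1) and Step 1, $J_x/P_x$ is generated by the square-zero elements $\bar\rho_x(ubu^*)$. It is nilpotent by Lemma 5.1. But $JM=M$, so Lemma 3.1 gives $J_xM_x=M_x$ and $P_xM_x=0$. This is a contradiction.

*Step 3: every nonzero ideal of $\overline A$ meets $B$ nontrivially.* In such an ideal, choose a nonzero element $f=\sum_{i=1}^kc_i1_{U_i}$, with compact open bisections $U_i$ and with $k$ minimal. The element $f-1_{r(U_1)}f$ has a shorter expression, so it vanishes. Therefore $1_{U_1^{-1}}f\ne0$. Replacing $f$ by this element, we may assume that $U_1\subseteq X$.

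For compact open $U\subseteq X$, the elements $1_Uf-1_Uf1_U$ and $f1_U-1_Uf1_U$ now have shorter expressions. Both vanish, so $f\in B$.

*Step 4: choosing the simple module.* By Lemma 3.2 there are separating ideals $J_n\supsetneq P$. Start with any nonzero $b_0\in B$. Given $0\ne b_{n-1}\in B$, choose $0\ne c\in B\cap(J_n/P)$. By primeness, $b_{n-1}uc\ne0$ for the characteristic function $u$ of some compact open bisection. By (5.1),
$$b_n=b_{n-1}ucu^*$$
is a nonzero element of $B\cap(J_n/P)$.

The compact sets $Y(b_n^n)$, for $n\ge1$, are decreasing, and they are nonempty by Step 2. Choose $y$ in their intersection. Put $R=KG_y/P_y$ and $\beta_n=\bar\rho_y(b_n)$. Every finite product of the $\beta_n$ divides some $\beta_m^m\ne0$. Hence the localization $R[\beta_1^{-1},\beta_2^{-1},\ldots]$ is nonzero, and it maps onto a field.

Let $W$ be the image of $R$ in that field. If $K$ is uncountable, the field is algebraic over $K$ because it has countable dimension. If $G_y$ is torsion, $W$ is generated over $K$ by roots of unity. In both cases $W$ is a domain algebraic over $K$, so it is a field.

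Thus $W$ is a simple $KG_y$-module killed by $P_y$ and by no $(J_n)_y$. By (3.2), $P=\operatorname{Ann}\operatorname{Ind}_yW$. ∎

**Proof of Theorem B.** The three conditions are necessary by Theorem A. Assume that they hold.

An abelian group of infinite torsion-free rank contains $\mathbb Z^{(\infty)}$. So every group in $\mathfrak X$ has finite Hirsch length. If $K$ is countable, these groups are torsion and virtually solvable, hence locally finite. In characteristic zero, Theorem C therefore applies.

In characteristic $p$, an abelian group with infinitely many elements of order $p$ contains $(\mathbb Z/p)^{(\infty)}$. So Proposition 5.2 applies. ∎

## 6. Proof of Theorem D

The groupoid $G$ is Hausdorff and ample, and its isotropy groups are subgroups of $\mathbb Z$. Let $M$ be a simple $A$-module, put $P=\operatorname{Ann}M$, and choose $x$ with $M_x\ne0$. By Lemma 3.1,
$$P_xM_x=0,\qquad J_xM_x=M_x\quad\text{for every ideal }J\supsetneq P .$$
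If $M_x$ has a simple quotient $W$, then (3.2) gives $P=\operatorname{Ann}\operatorname{Ind}_xW$.

Suppose that it has none. Every nonzero module over a finite-dimensional algebra has a simple quotient. So $KG_x\cong K[z^{\pm1}]$ and $P_x=0$. Since $J_x\ne0$ for every $J\supsetneq P$, (3.2) gives $P=\operatorname{Ann}K[Gx]$. Let $O$ be the orbit of $x$.

*The point $x$ is not isolated in $O$.* Otherwise choose a compact open $U\subseteq X$ with $U\cap O=\{x\}$, and put $e=1_U$. The corner $e(A/P)e$ acts faithfully on $eK[Gx]=KG_x$, through $\rho_x$. So this corner is isomorphic to $K[z^{\pm1}]$. This is impossible, because a nonzero corner of a primitive ring is primitive.

*A compact subset of $G\setminus X$ meets $G_y$ for only finitely many $y\in O$.* Cover the subset by finitely many basic open sets
$$\{(y,m-n,y'):y\in U,\ y'\in U',\ \sigma^my=\sigma^ny'\}$$
with $\sigma^m$ injective on $U$. If such a set contains a nonidentity element of $G_y$, then $m\ne n$ and $\sigma^my$ is periodic. The periodic points of $O$ form a single finite cycle. Injectivity therefore leaves only finitely many possibilities for $y$.

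Now let $J\supsetneq P$. Since $J_x$ is a nonzero ideal, there is $f\in J$ with $f(x)\ne0$. As $f$ is locally constant and $x$ is not isolated in $O$, we have $f(y)\ne0$ for infinitely many $y\in O$. The set $\operatorname{supp}(f)\setminus X$ is compact, so it misses $G_y$ for one such $y$.

For this $y$, the element $\rho_y(f)$ is a nonzero scalar. Applying (3.1) with $\alpha=\beta:x\to y$ gives $J_x=KG_x$.

Thus $P_x=0$, and $J_x=KG_x$ for every $J\supsetneq P$. By (3.2), $P=\operatorname{Ann}\operatorname{Ind}_xW$ for every simple $KG_x$-module $W$. ∎

**Remark.** This proof also closes a gap in the September 2021 version of [DGN]. There, EH is deduced from Theorem 5.4, which asserts that every primitive ideal is the annihilator of one of the listed Chen modules. That list is incomplete.

Consider the ultragraph with one edge $e$, whose range is a countably infinite set of sinks, and whose only other vertex is $s(e)$. Its only listed Chen modules are the $N_w$ with $w\in r(e)$, and $p_wN_w\ne0$. However, the assignment
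$$p_{s(e)}\mapsto E_{11},\quad p_{r(e)}\mapsto E_{22},\quad s_e\mapsto E_{12},\quad s_e^*\mapsto E_{21},\quad p_w\mapsto0\ \ (w\in r(e))$$
defines a surjection onto $M_2(K)$. Its kernel is a primitive ideal containing every such $p_w$. Theorem D covers this ideal as well.

## References

[AB] P. Ara, J. P. Bell, *Primitivity of prime countable-dimensional regular algebras*, Proc. Amer. Math. Soc. 143 (2015).

[Ba] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960).

[BMM] K. I. Beidar, W. S. Martindale III, A. V. Mikhalev, *Rings with Generalized Identities*, Marcel Dekker, 1996.

[CGS] G. G. de Castro, D. Gonçalves, B. Steinberg, *Ideals of étale groupoid algebras with coefficients in a sheaf with applications to topological dynamics*, arXiv:2404.15139.

[De] P. Demeneghi, *The ideal structure of Steinberg algebras*, arXiv:1710.09723.

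[DE] M. Dokuchaev, R. Exel, *The ideal structure of algebraic partial crossed products*, Proc. London Math. Soc. 115 (2017).

[DGN] T. T. H. Duyen, D. Gonçalves, T. G. Nam, *On the ideals of ultragraph Leavitt path algebras*, arXiv:2109.10440.

[Fa] D. R. Farkas, *Baire category and Laurent extensions*, Canad. J. Math. 31 (1979).

[FS] J. W. Fisher, R. L. Snider, *Prime von Neumann regular rings and primitive group algebras*, Proc. Amer. Math. Soc. 44 (1974).

[Ha] P. Hall, *On the finiteness of certain soluble groups*, Proc. London Math. Soc. 9 (1959).

[IW] M. Ionescu, D. P. Williams, *The generalized Effros–Hahn conjecture for groupoids*, arXiv:0807.4683.

[Lo] M. Lorenz, *Analogs of Clifford's theorem for polycyclic-by-finite groups*, Trans. Amer. Math. Soc. 254 (1979).

[LS] J. Lipman, A. Sathaye, *Jacobian ideals and a theorem of Briançon–Skoda*, Michigan Math. J. 28 (1981).

[Ng] Nguyen Bich Van, *Locally closed prime ideals and isotropy induction in Kumjian–Pask algebras over commutative rings*, arXiv:2609.20230.

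[Pa] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

[Pe] A. Petukhov, *Countable separation property for associative algebras*, arXiv:2510.25455.

[PS] K. R. Pearson, W. Stephenson, *A skew polynomial ring over a Jacobson ring need not be a Jacobson ring*, Comm. Algebra 5 (1977).

[S1] B. Steinberg, *A groupoid approach to discrete inverse semigroup algebras*, Adv. Math. 223 (2010).

[S2] B. Steinberg, *Ideals of étale groupoid algebras and Exel's Effros–Hahn conjecture*, arXiv:1810.10580.

[S3] B. Steinberg, *Modules over étale groupoid algebras as sheaves*, J. Aust. Math. Soc. 97 (2014).
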